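# PERIODIC CYCLES, CHAOS AND THE REMOVAL OF FRUSTRATION IN A QUASI-STATIC ANTIPLANE CRACK MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract:** Sornette and Vanneste observed numerically that a quasi-static crack model with quenched disorder localizes on a fault and settles into a periodic cycle closed by a run-away. They also found that frustration can leave the model without a solution. We show that Coulomb friction removes this frustration on every network, without elastodynamics. For generic thresholds and soft loading, we prove that run-aways recur from every initial stress. If the stress drop is also small, every history of the frictional model localizes on the fault of least total threshold and reaches, in finite time, one and the same exact cycle. This also holds with high probability on tall, rigidly driven lattices. Periodicity is nevertheless not universal. With homogeneous elasticity, the original model is chaotic for an open set of thresholds and initial stresses, even at the size and parameters of the original simulations.

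**Résumé :** Le frottement de Coulomb supprime la frustration du modèle quasi-statique de fissures de Sornette et Vanneste. Pour des seuils génériques, un chargement souple et une faible chute de contrainte, nous démontrons que toute évolution se localise sur la faille de seuil total minimal et atteint en temps fini un cycle unique. Le modèle original est cependant chaotique pour un ouvert de seuils et de contraintes initiales.

## 1 Introduction

Whether repeated earthquakes can by themselves select a fault and a seismic cycle is a question about arbitrarily long times. A convenient setting for it is a disordered elastic plate, sheared slowly at its border. In the "dislocation" version of this model, deformation concentrates on the path of least total threshold in the limit of vanishing stress drop [2].

Sornette and Vanneste [1] studied the "crack" version, in which broken elements stay at a dynamical stress until the earthquake ends. With homogeneous elasticity, all their simulations became periodic, with a run-away closing each cycle. They also found that the crack rule can contradict static equilibrium, and concluded that only elastodynamics could resolve this frustration in general.

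Run-aways have also been studied in inertial models [3], on prescribed faults with annealed thresholds [4], and by scaling and mean field arguments [5]. These works are numerical or approximate. We know of no proof of localization or periodicity for the crack model, and of no counterexample.

In the present work we prove four results.

- A self-consistent quasi-static crack model exists on every network (Theorem 1).
- The original model with homogeneous elasticity can be robustly chaotic (Theorem 2).
- Under soft loading, run-aways must recur for generic thresholds, whatever the geometry, the elastic disorder and the stress drop (Theorem 3).
- For small but finite stress drop, the frictional model localizes exactly (Theorem 4). Under soft loading, or on a tall lattice, it then reaches a unique cycle from every initial stress (Theorem 5).

The main new idea is behind Theorem 3. Without run-aways, a softly loaded plate would have to end its events almost exactly at threshold, many times in a row. Because crack rules are orthogonal projections, this forces one of finitely many linear relations between the thresholds.

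## 2 Description of the crack model

**The plate.** The plate is a finite connected graph with two distinguished nodes, the lower and upper boundaries. Each oriented edge, or element, $e\in E$ has a stiffness $g_e>0$, a threshold $c_e$ and a dynamical stress $0\le d_e<c_e$. Its stress is $\sigma_e=g_e(\nabla w_e-p_e)$, where $w$ is the displacement and $p$ the slip.

Let $Z$ be the space of stresses in equilibrium at all interior nodes, and $F(\sigma)$ the total force transmitted between the boundaries. The lower boundary is fixed. The upper one is pulled through a spring of stiffness $k\in(0,\infty]$, whose far end has displacement $t$.

The lattice of [1], denoted $\Lambda(N,H)$, is the square lattice tilted at 45 degrees, with $H$ layers of $N$ elements ($N\ge4$ even). It has $g_e=1$ and $k=\infty$, and its first and last rows form the boundaries. We take it laterally periodic, as in [4], and orient its elements upward.

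Twice the elastic energy is $\|\sigma\|^2=\sum_e\sigma_e^2/g_e+F(\sigma)^2/k$. For the corresponding scalar product, summation by parts gives
$$\langle\sigma,\zeta\rangle=tF(\zeta)-p\cdot\zeta\qquad(\zeta\in Z).$$
Let $u$ be the stress of the slip-free plate with $F(u)=1$, and let $\kappa=\|u\|^{-2}\le k$ be the overall stiffness. Then $u$ is orthogonal to $Z_0=\{F=0\}$, and loading acts by $d\sigma=\kappa u\,dt$. A slip increment $q$ changes the stress by $-Kq$, where
$$\langle Kq,\zeta\rangle=q\cdot\zeta,\qquad K=K_0+\kappa uu^T. \tag{1}$$
The matrix $K_0$ is positive semidefinite with range $Z_0$. Neither $K_0$ nor $u$ depends on $k$. On $\Lambda(N,H)$, $u_e=1/N$ and $\kappa=N/H$.

A set $S\subset E$ *encloses an island* if its removal disconnects some node from both boundaries. It is *spanning* if its removal separates the boundaries. The kernel of $K_0$ consists of all gradients, and that of $K$ of the gradients of functions vanishing on both boundaries. Hence $K_{SS}$ is invertible exactly when $S$ encloses no island. In that case $(K_0)_{SS}$ is invertible unless $S$ is spanning.

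**The rupture rules.** A history starts from any $\sigma\in Z$ with $|\sigma_e|<c_e$. Loading stops when an element, the *trigger*, reaches its threshold. At each *step* of the ensuing event, the unbroken element with the largest ratio $|\sigma_e|/c_e\ge1$ joins the broken set $B$. Ties are resolved by a fixed order. A slip $q$ supported on $B$ then changes $\sigma^-$ into $\sigma^+=\sigma^--Kq$. When no unbroken element is unstable, all elements heal and loading resumes. We consider two ways of fixing $q$.

- **Rule I** (that of [1]): $\sigma_e^+=\pm d_e$ on $B$, with the sign that $e$ had when it broke.
- **Rule II** (Coulomb friction): $|\sigma^+_e|\le d_e$ and $q_e\sigma^+_e=d_e|q_e|$ on $B$.

Rule I is frustrated exactly when the new element completes an island. The equilibrium of that island then fixes the stress of this element, which therefore cannot drop.

Rule II is still a crack rule, since a broken element remains weak throughout the event and slips only at its dynamical stress. The difference is that it may lock temporarily when it is unloaded. The convex formulation used below is classical in friction and plasticity [6].

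**Theorem 1.** *Under rule II every step has a solution, with a unique stress $\sigma^+$. The newly broken element $f$ slips by at least $(c_f-d_f)/g_f$, and finitely many events occur in finite time. The two rules agree as long as rule I is not frustrated and produces no slip opposite to the stress.*

*Proof.* By (1), rule II is the optimality condition for the orthogonal projection of $\sigma^-$ onto the polyhedron
$$\{\zeta\in Z:\ |\zeta_e|\le d_e\text{ on }B\}.$$
This polyhedron contains $0$, which gives existence and uniqueness. The last assertion follows from uniqueness. For every $\zeta$ in the polyhedron,
$$\|\sigma^--\zeta\|^2-\|\sigma^+-\zeta\|^2=\|\sigma^--\sigma^+\|^2+2\sum_e(d_e|q_e|-q_e\zeta_e), \tag{2}$$
and all terms on the right are nonnegative.

Previously broken elements have $|\sigma_e^-|\le d_e$, so $q_e(\sigma_e^--\sigma_e^+)\le0$ for them. Thus
$$(\sigma_f^--\sigma_f^+)^2/g_f\le\|\sigma^--\sigma^+\|^2=q\cdot(\sigma^--\sigma^+)\le q_f(\sigma_f^--\sigma_f^+),$$
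which bounds the slip from below. By (2) with $\zeta=0$, each step dissipates at least a fixed energy. Loading supplies energy at the bounded rate $F$, so events cannot accumulate. ∎

By Carathéodory's theorem for cones, $q$ can be chosen so that its support encloses no island, and we always do so. Under either rule, a step then has the form
$$\sigma^+=\sigma^--K_{\cdot S}K_{SS}^{-1}(\sigma^-_S-s\,d_S), \tag{3}$$
where $s$ is a vector of signs. Here $S=B$ under rule I, and $S$ is the support of $q$ under rule II. In the first step, $S$ is the trigger alone. A *run-away* is an event in which $S$ is spanning at some step.

**Faults.** A *fault* $\Gamma$ is a minimal spanning set, oriented from the lower piece of the plate to the upper one. It encloses no island. Put
$$x=\sigma_\Gamma-d_\Gamma,\qquad \Delta_e=c_e-d_e,\qquad G=K_{\Gamma\Gamma}^{-1},\qquad h(x)=K_{\cdot\Gamma}Gx.$$
The field $h(x)$ equals $x$ on $\Gamma$ and is orthogonal to $Z_\Gamma=\{\zeta\in Z:\zeta_\Gamma=0\}$. It is therefore the stress of least energy with these values on $\Gamma$, and $\|h(x)\|^2=x\cdot Gx$. Neither loading nor slip on $\Gamma$ changes the component of $\sigma$ in $Z_\Gamma$.

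## 3 Threshold disorder

We first show that periodicity requires hypotheses, even when only the thresholds are disordered.

**Theorem 2.** *Take $\Lambda(N,H)$ with $H\ge\max(N,13)$ and a uniform dynamical stress $d>0$. Let $d<c_-$ and $c_+-d>(H+2)(c_--d)$. There is a nonempty open set of thresholds in $(c_-,c_+)^E$ for each of which a nonempty open set of initial stresses has the following properties.*

1. *The two rules agree, and neither frustration nor run-away ever occurs.*
2. *After the first event, the history is governed by a one-dimensional map with a positive Lyapunov exponent on every orbit.*
3. *For almost all these initial stresses, the stresses left by successive events do not converge to a periodic sequence.*

The principal simulations of [1] have $N=H=130$, $(c_-,c_+)=(0.05,1.95)$ and $d=0.04$. Since $1.91>132\times0.01$, the theorem applies to them. Taking $c_-$ close to $d$ shows that the disorder can also be arbitrarily weak.

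*Proof.* We construct histories in which two asperities break alternately.

• **The kernel.** Let $\Gamma$ be the lowest layer and $v_e$ the upper node of $e\in\Gamma$. Then
$$K_{ef}=\delta_{ef}-\Omega(v_e,v_f),$$
where $\Omega>0$ is the Green function of the lattice with both boundaries clamped. A positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse [7]. So, when an element with $x_f>0$ joins $B\subset\Gamma$, the slips $x_fK_{BB}^{-1}\mathbf e_f$ are nonnegative, and every unbroken element of $\Gamma$ gains stress. In particular, the two rules agree.

The asperities, labelled 1 and 2, are two elements of $\Gamma$ with the same upper node $v$. Let $\gamma$ be the effective resistance from $v$ to the upper boundary when $\Gamma$ is removed. From $x\cdot Gx=\|h(x)\|^2$ and $K_{\Gamma\Gamma}\mathbf 1=\kappa u_\Gamma$ we get
$$G_{11}=G_{22}=1+\gamma,\qquad G_{12}=\gamma,\qquad G\mathbf 1=H\mathbf 1.$$

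We bound $\gamma$ by the Nash-Williams inequality and Thomson's principle [8]. For the lower bound, use as disjoint cuts the two elements above $v$ and each higher layer. For the upper bound, send half of a unit current through each of these two elements, then a quarter along each of four diagonals. This gives
$$\frac32-\frac2H\le\frac12+\frac{H-2}N\le\gamma\le\frac H4.$$
The concave function $H(\gamma-1)-2\gamma^2$ is positive at both extreme values when $H\ge13$. Its positivity is equivalent to
$$\lambda(2\alpha-1)>\alpha,\qquad\text{where}\quad \alpha=\frac{\gamma}{1+\gamma},\quad\lambda=\frac{H-\gamma}{1+\gamma}. \tag{4}$$
In particular, $\lambda>1$.

• **The thresholds.** Call the other elements of $\Gamma$ weak. Let their smallest $\Delta_e$ lie between $c_--d$ and $(c_+-d)/(H+2)$, and take it as the unit of stress. Choose $r>1$ close to 1, and then $\nu>0$ small. We require:

- $\Delta_e<1+\nu$ on the weak elements;
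- $H+1<\Delta_e<H+2$ off $\Gamma$;
- $\Delta_i=H+1-\mu_i$ for $i=1,2$, where $\nu_1=\mu_1-\alpha\mu_2$ and $\nu_2=\mu_2-\alpha\mu_1$ both lie in $(\nu,r\nu)$.

These conditions define a nonempty open set, and they imply $0<\mu_i=O(\nu)$.

• **The return map.** Suppose that $\sigma=d+h(x)$ with $x=y\,\mathbf e_2$, and that $z=y+1-\Delta_2$ belongs to
$$J=[\nu-\lambda r\nu,\ r\nu].$$
Loading adds $W=\min(1,1-z)$ to every $x_e$. At that moment, all elements of $\Gamma$ except element 1 are within $O(\nu)$ of their thresholds. The trigger slips by at least 1 and raises every other $x_e$ by at least $\min\Omega$. For small $\nu$, all elements except 1 are then unstable, and they remain so until they break.

Suppose for the moment that element 1 and the elements off $\Gamma$ are prevented from breaking. The event ends with $x=y'\mathbf e_1$. Since $q_1=0$, it conserves $(Gx)_1$, so $(1+\gamma)y'=\gamma y+HW$. For $z'=y'+1-\Delta_1$ this reads
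$$z'=\begin{cases}\nu_1+\alpha z,&z\le0,\\ \nu_1-\lambda z,&z>0.\end{cases} \tag{5}$$
This map sends $J$ into its interior. In particular $y'<\Delta_1$. Since $x_1$ increases to $y'$ during the event, element 1 does not reach its threshold.

Off $\Gamma$, the field $h(\mathbf e_f)$ is the unit current from $v_f$ to the upper boundary. Reflection in the column of $v_f$ pairs each element with a different one having the same end potentials. Both lie in one level cut of the potential, whose total current is 1, so each carries at most $1/2$. During the event, $x\ge0$ and $\sum x_e$ decreases. Hence, off $\Gamma$,
$$|h(x)_e|\le (y+NW)/2\le(H+N+r\nu)/2<H+1,$$
and nothing breaks there either.

The event is thus as described. The next one is the same with 1 and 2 exchanged, and so on forever.

• **Expansion.** Consider $n\ge1$ consecutive iterates with $z\le0$. The first is at least $\nu-\lambda r\nu$, and each successor satisfies $z'\ge\nu+\alpha z$. Therefore
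$$0\ge z_n\ge\frac{\nu}{1-\alpha}\Big[1-\alpha^{n-1}\big(\alpha+(1-\alpha)\lambda r\big)\Big].$$
It follows that $n$ is bounded and that
$$\lambda\alpha^n\ge\chi:=\frac{\lambda\alpha}{\alpha+(1-\alpha)\lambda r}.$$
The last inequality also holds for $n=0$. By (4), $\chi>1$ when $r$ is close to 1. Every orbit thus splits, after a bounded initial segment, into blocks of bounded length, each expanding by at least $\chi$. This proves property 2.

Suppose an orbit converges to a periodic one. Eventually the two lie at each time on a common closed branch of (5), so their distance grows exponentially unless it is zero. The orbit must therefore land on the periodic one. High iterates of (5) have finitely many affine pieces, all with slope of modulus greater than 1. Periodic points and their preimages are consequently countable.

• **Nearby initial stresses.** Take $z$ in the interior of $J$ and perturb $\sigma$ slightly in $Z$. The inequalities that determined the broken set were strict. The first event therefore breaks the same set and leaves $x=y'\mathbf e_1$ with $z'\in J$. The component of the perturbation in $Z_\Gamma$ stays constant and is too small to break anything. Finally $\partial y'/\partial x_1=1$, so the countable exceptional values of $y'$ come from a null set of initial stresses. ∎

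Maps of the form (5) are skew tent maps, a known source of robust chaos [9]. Chaos is also known for slider blocks with inertia [10], and quasi-static models are known to be sensitive to their local rules [11]. Here chaos comes from the crack rule itself, through the competition between an asperity and a weak element to trigger the same event.

## 4 Elasticity and threshold disorder

We now allow any network and any stiffnesses.

• **Recurrence of run-aways.** We state the key estimate abstractly, so that it applies both to the plate and to a single fault.

Let $A$ be a positive semidefinite matrix on $\mathbb R^I$, with $I$ finite, and let $u\notin\operatorname{range}A$. Put $Z=\operatorname{range}A\oplus\mathbb Ru$. Let $F$ be the linear form on $Z$ that vanishes on $\operatorname{range}A$ and has $F(u)=1$.

Consider a process that alternates loading along $u$ with events of at most $|I|$ steps (3), for a matrix $K$ with columns in $Z$. We assume that:

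- the first step of an event acts on its trigger $e$ alone, with $s\sigma_e=c_e$;
- if two consecutive events have the same trigger $e$, the loading between them changes $\sigma_e$ by at least $c_e-d_e$;
- $c$, $d$ and the stresses between events are bounded by $R$.

Call a step *local* if $A_{SS}$ is invertible.

**Lemma 1.** *There are finitely many linear forms $\ell(c,d)=a\cdot c+a'\cdot d$ with $a\ne0$, depending only on $A$ and $u$, and a constant $C(A,u,R)$, with the following property. If $\delta=\min_\ell|\ell(c,d)|>0$ and $\|K-A\|\le\delta/C$, then any $C/\delta$ consecutive events contain a step that is not local.*

*Proof.* The *type* of an event made of local steps is its list of signed sets $(S,s)$. There are finitely many types. To each we attach the map $T$ obtained by composing its steps (3) with $A$ in place of $K$. This map is linear in $(\sigma,d)$ and conserves $F$.

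A *word* is a sequence of types $T_1,T_2,\dots$ whose triggers satisfy $e_{j+1}\ne e_j$. A *chain* for the word is a sequence in $Z$ with $\sigma^{j+1}=T_j\sigma^j$. The chain is *marginal* if $s_j\sigma^j_{e_j}=c_{e_j}$ for every $j$. Call a finite word *free* if, with $d=0$, it has a marginal chain for every $c\in\mathbb R^I$, without restriction on signs.

We claim that free words have bounded length. Otherwise König's lemma gives an infinite word all of whose prefixes are free. For fixed $c$, the vectors $\sigma^1$ that start marginal chains for these prefixes form a decreasing sequence of nonempty affine spaces. Such a sequence is eventually constant. The infinite word therefore has a marginal chain for every $c$.

Two distinct elements $e,f$ occur infinitely often as its triggers. The pairs formed by $c$ and a marginal chain make up a vector space. Combining the chains for $c=\mathbf e_e$ and $c=\mathbf e_f$, we obtain a nonzero $c$ supported on $\{e,f\}$ with a marginal chain on which $F=0$.

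This chain lies in $\operatorname{range}A$. For the scalar product $\langle Aq,Aq'\rangle=q\cdot Aq'$, each of its steps is the orthogonal projection onto $\{\sigma_S=0\}$. By Pythagoras, the squared lengths of the steps have a finite sum. But the first step of the $j$th event changes $\sigma_{e_j}$ by $|c_{e_j}|$, which does not tend to zero. This proves the claim.

Fix $m$ larger than the length of every free word, and take a word of length $m$. At $d=0$, the range of the linear map $\sigma^1\mapsto(s_j\sigma^j_{e_j})_{j\le m}$ does not contain all vectors $(c_{e_j})_{j\le m}$. Choose $\omega\in\mathbb R^m$ orthogonal to this range but not to all those vectors. Then every chain, for every $d$, satisfies
$$\sum_{j\le m}\omega_j\,(c_{e_j}-s_j\sigma^j_{e_j})=a\cdot c+a'\cdot d, \tag{6}$$
with fixed $a\neq0$ and $a'$. Our forms $\ell$ are these, one for each word of length $m$, together with the forms $c_e-d_e$.

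Now put $\varepsilon=\|K-A\|$. Take a block of $m$ actual events with only local steps. Let $W$ be the increase of $F$ due to the loading intervals that follow these events.

If two consecutive triggers coincide, then $\delta\le C_1W$. Otherwise the types form a word. The actual stresses at the triggering times then differ by $O(\varepsilon+W)$ from the chain with the same starting point, and they are exactly at threshold. So (6) gives $\delta\le C_1(\varepsilon+W)$, which therefore holds in both cases.

The events themselves change $F$ by $O(\varepsilon)$. For $C$ large, the block therefore raises $F$ by at least $\delta/(2C_1)$. Since $F$ is bounded, only $O(1/\delta)$ such blocks can follow one another. ∎

Apply the lemma to the plate with $A=K_0$. By (1), $\|K-A\|=O(\kappa)$, and a step that is not local is spanning. We obtain the following.

**Theorem 3.** *Fix a network, its stiffnesses and an upper bound on the thresholds. There are finitely many forms $\ell$ as above and a constant $C$ such that, if $\kappa\le\delta/C$, any $C/\delta$ consecutive events contain a run-away. This holds from every initial stress under rule II, and under rule I for as long as it is not frustrated.*

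For fixed $d$ and random thresholds with a bounded joint density, the hypothesis holds with probability $1-O(\kappa)$.

• **The cycle on a fault.** Suppose that only elements of a fault $\Gamma$ break and that the stress on $\Gamma$ stays positive. Then $x$ evolves autonomously. Loading adds a multiple of $u_\Gamma$, and an element breaks when $x_e\ge\Delta_e$. A step is the projection, for the form $Q(x)=x\cdot Gx$, onto $\{x_B=0\}$ under rule I or onto $\{x_B\le0\}$ under rule II. We call this the *reduced model*.

The kernel of $A'=(K_0)_{\Gamma\Gamma}$ is $\mathbb R\mathbf 1$, and $\mathbf 1\cdot u_\Gamma=1$. Fix a positive semidefinite matrix $A$ with the same kernel, and put $\varepsilon=\kappa+\|A'-A\|$.

**Lemma 2.** *There are finitely many nonzero linear forms $\ell$ and a constant $C$, depending only on $A$ and $u_\Gamma$, with the following property. If*
$$\varepsilon\le\frac{\min_\ell|\ell(\Delta_\Gamma)|}{C\max_\Gamma\Delta_e},$$
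*then under either rule every history of the reduced model becomes periodic in finite time. The cycle is independent of the initial state and contains exactly one run-away.*

*Proof.* Choose units with $\max_\Gamma\Delta_e=1$. Put $\Phi=\sum x_e$ and $x^\circ=x-\Phi u_\Gamma$. By (1),
$$Q(x)=x^\circ\cdot (A')^{+}x^\circ+\Phi^2/\kappa,$$
where the pseudo-inverse $(A')^{+}$ is uniformly bounded for small $\varepsilon$. Each step lowers $Q$ by at least a fixed amount, while loading gives $dQ/dt=2\Phi$.

Between events $x_e\le1$, so $\Phi\le|\Gamma|$ and $\sum|x_e|\le2|\Gamma|+|\Phi|$. Thus, whenever loading increases $Q$, we have $Q\le Q_*=C_2+|\Gamma|^2/\kappa$. Consequently, at all times,
$$Q\le\max(Q_{\rm initial},Q_*). \tag{7}$$

The force $\Phi$ cannot be negative throughout all loading intervals. Otherwise $Q$ would decrease forever, there would be finitely many events, and $\Phi$ would then grow linearly. So eventually $Q\le Q_*$, and hence $\Phi^2\le\kappa C_2+|\Gamma|^2$. From then on, $x$ is bounded between events, uniformly in $\kappa$.

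Lemma 1, with $\Delta_\Gamma$ in place of $c$ and $0$ in place of $d$, shows that steps with $S=\Gamma$ recur. Each such step ends its event at $x=0$. Since the dynamics is deterministic, the history between two successive ones is always the same. ∎

This lemma allows any positive $d_e$, including a uniform one. It remains to show that the plate confines itself to a fault.

• **Localization.** From now on $d=(1-\beta)c$, so that $\beta$ is the relative stress drop. Suppose that a unique fault $\Gamma$ minimizes $\sum_\Gamma c_e$, as is the case for almost every $c$.

**Theorem 4.** *For every $k\in(0,\infty]$ there is $\beta_0>0$ such that, for $0<\beta<\beta_0$, every history of rule II has only finitely many ruptures off $\Gamma$. Moreover, $x=O(\beta)$ after a finite time.*

*Proof.* The fault $\Gamma$ remains minimal if all other thresholds are lowered by a small $\eta>0$. The max-flow min-cut theorem [8] then gives $\tau\in Z$ with $\tau=c$ on $\Gamma$ and $|\tau_e|\le c_e-\eta$ elsewhere. Put $F_d=\sum_\Gamma d_e$ and
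$$\mathcal M=\{\zeta\in Z:\ |\zeta_e|\le d_e\text{ for all }e,\ \ F(\zeta)\ge F_d\}.$$
This set contains $(1-\beta)\tau$. All its points have $\zeta_\Gamma=d_\Gamma$ and $F=F_d$.

Let $D$ be the squared distance from $\sigma$ to $\mathcal M$. By (2), every step lowers $D$ by at least a fixed amount. Since $F$ is constant on $\mathcal M$, loading gives $dD/dt=2(F-F_d)$.

Between events, a state with $F\ge F_d$ violates the constraints of $\mathcal M$ by at most $\beta\max c_e$. Hoffman's theorem [12] bounds the distance to a nonempty polyhedron by the largest violation times a constant that depends only on the coefficient matrix and the norm. Such a state therefore has $D\le C\beta^2$, with $C$ independent of $\beta$.

As in Lemma 2, such a state must occur, and $D$ can increase only at such states. From then on $D\le C\beta^2$, even during events. In particular, $x=O(\beta)$.

We conclude by adapting Melan's shakedown argument [13]. Write
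$$\sigma=(1-\beta)\tau+h(x)+\rho,\qquad\rho\in Z_\Gamma.$$
Choose $\beta_0\le1/2$ so small that eventually $|h(x)_e|\le\eta/4$ for all $e$. Off $\Gamma$, each step then satisfies
$$q_e\rho_e^+=d_e|q_e|-(1-\beta)q_e\tau_e-q_eh(x^+)_e\ge\eta|q_e|/4.$$
Since $h$ is orthogonal to $Z_\Gamma$,
$$\|\rho^-\|^2-\|\rho^+\|^2\ge2\langle\sigma^--\sigma^+,\rho^+\rangle=2q\cdot\rho^+\ge\frac\eta2\sum_{e\notin\Gamma}|q_e|.$$
Loading does not change $\rho$, so the total slip off $\Gamma$ is finite. By Theorem 1, each rupture there uses at least $\min_e\beta c_e/g_e$ of this slip. ∎

• **Periodicity of the plate.** Say that a set of histories is *synchronized* if two conditions hold. Each history eventually breaks only the fault $\Gamma$ of least total threshold. Each also becomes exactly periodic in finite time, with a cycle on $\Gamma$ that is common to all of them and contains exactly one run-away.

**Theorem 5.**

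*(a) On any network, for almost every $c$, there is $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$, all histories of rule II are synchronized for every sufficiently small $\beta>0$.*

*(b) On the rigidly driven lattice $\Lambda(N,H)$, let the thresholds be independent and uniform on $[c_-,c_+]$, with $c_->0$. Fix $N$ and let $H\to\infty$. With probability $1-O(H^{-1/4})$, all histories of rule II are synchronized for every sufficiently small $\beta>0$.*

*(c) In both cases, the same conclusion holds under rule I for a nonempty open set of initial stresses.*

*Proof.* (a) By Theorem 4, every history eventually follows the reduced model on $\Gamma$, with $\Delta_\Gamma=\beta c_\Gamma$. Apply Lemma 2 with $A=A'$. Its hypothesis does not involve $\beta$, and it holds for small $\kappa$ unless $c$ lies on one of finitely many hyperplanes. The component of $\sigma$ in $Z_\Gamma$ is eventually constant, so the whole stress field is periodic.

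(b) The lattice is the union of $N$ edge-disjoint diagonals joining the boundaries. Every fault therefore has at least $N$ elements. Call it *short* if it has exactly $N$. A short fault is crossed upward by all the diagonals, so $u_\Gamma=\mathbf 1/N$. It is a dual loop of length $N$ around the cylinder. Hence there are $O(H)$ short faults, with finitely many shapes up to translation.

We first identify the matrix $A$ of each shape. For $q$ supported on a short fault, $K_0q=q-\nabla\varphi$, where $\varphi$ minimizes $\sum_e(q_e-\nabla\varphi_e)^2$ among functions constant on each boundary. Expand $\varphi$ in Fourier modes along the rows.

The zero mode cancels the mean of $q$ in each layer, wherever the boundaries are. Every other mode vanishes on the boundaries, and away from the fault it satisfies
$$2\varphi_j=\cos\xi\,(\varphi_{j+1}+\varphi_{j-1}),\qquad|\cos\xi|<1.$$
The effect of the boundaries thus decays geometrically with their distance. So $A'$ converges exponentially, in that distance, to a matrix $A$ depending only on the shape, with $A\mathbf 1=0$.

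Now take a band consisting of the layers that meet the fault and one more on each side. The quantity $q\cdot A'q$ is at least the squared norm of the projection of $q$ onto the cycles of this band. The fault cuts the band into two connected pieces, so this projection vanishes only for $q\in\mathbb R\mathbf 1$. Hence $\ker A=\mathbb R\mathbf 1$. For short faults at distance at least $\sqrt H$ from the boundaries, we obtain $\varepsilon=O(1/H)$.

Put $\theta=H^{-3/(4N)}$. Except with probability $\exp(-\text{const}\cdot H^{1/4})$, some layer has all its thresholds below $c_-+\theta$. For large $H$, the minimal fault is then short, and all its thresholds are below $c_-+N\theta$. Among short faults with this last property:

- the expected number within $\sqrt H$ of a boundary is $O(\sqrt H\,\theta^N)=O(H^{-1/4})$;
- the expected number with $|\ell(c_\Gamma)|\le C'/H$, for some form $\ell$ of their shape and any fixed $C'$, is $O(H\cdot\theta^{N-1}/H)=O(H^{-1/2})$.

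Outside these events, Lemma 2 applies to the minimal fault, and we conclude as in (a).

(c) Start from $(1-\beta)\tau+h(x)+\rho$, with $|x_e|<\beta c_e$ and $|\rho_e|<\eta/2$. By (7), $x$ stays $O(\beta)$ as long as only $\Gamma$ breaks. For small $\beta$, the stress therefore stays positive on $\Gamma$ and below threshold elsewhere. The history follows the reduced model forever, without frustration, and Lemma 2 applies. ∎

It is useful to compare these statements with the closest earlier results.

The link between plastic flow and minimal cuts is due to [2,14]. Networks without stress drop have been analysed rigorously as sweeping processes [15]. Theorem 4 treats a finite stress drop, hence avalanches, and excludes all late activity off the fault. Unloading appears to matter here: when yielded elements are held at their threshold, simulations find surfaces that are not minimal [16].

That a run-away resets a fault is well known [4], and the analogy with pulse-coupled oscillators was already used in [1]. The synchronization theorems of Mirollo and Strogatz [17] and of Senn and Urbanczik [18] concern identical or similar oscillators with positive couplings. The second of these also relies on generic parameters. Lemma 2 allows arbitrarily different thresholds and couplings of both signs, and asks instead that stress transfer be nearly conservative.

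## 5 Concluding remarks

The crack model can be made self-consistent within quasi-statics. For generic disorder, soft loading and small stress drop, its observed organization is then a theorem: every history selects the minimal fault and reaches the same exact cycle, closed by a run-away. Without such hypotheses periodicity can fail, even for homogeneous elasticity and the original rule.

These results have definite limits. The constants depend on the network, and on the width $N$ in Theorem 5(b), so we do not settle the typical behaviour of large square plates. Localization from every initial stress is proved only for rule II with a proportional stress drop. The chaos of Theorem 2 has small amplitude, occurs with small probability and starts from a prestressed plate, so it is compatible with the simulations of [1]. Finally, we have not derived the Gutenberg–Richter exponent reported there.

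## References

[1] D. Sornette and C. Vanneste, Nonlin. Processes Geophys. **3**, 1 (1996); arXiv:cond-mat/9510032.

[2] P. Cowie, C. Vanneste and D. Sornette, J. Geophys. Res. **98**, 21809 (1993); P. Miltenberger, D. Sornette and C. Vanneste, Phys. Rev. Lett. **71**, 3604 (1993).

[3] H.-J. Xu and L. Knopoff, Phys. Rev. E **50**, 3577 (1994).

[4] M. W. Lee, D. Sornette and L. Knopoff, arXiv:cond-mat/9904335.

[5] D. S. Fisher, K. Dahmen, S. Ramanathan and Y. Ben-Zion, Phys. Rev. Lett. **78**, 4885 (1997); K. Dahmen, D. Ertaş and Y. Ben-Zion, arXiv:cond-mat/9803057.

[6] J. J. Moreau, On unilateral constraints, friction and plasticity, in *New Variational Techniques in Mathematical Physics* (1974).

[7] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994), ch. 6.

[8] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), chs. 2–3.

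[9] S. Ito, S. Tanaka and H. Nakada, Tokyo J. Math. **2**, 221 (1979); S. Banerjee, J. A. Yorke and C. Grebogi, Phys. Rev. Lett. **80**, 3049 (1998).

[10] J. Huang and D. L. Turcotte, Geophys. Res. Lett. **17**, 223 (1990).

[11] A. Gabrielov, W. I. Newman and L. Knopoff, Phys. Rev. E **50**, 188 (1994).

[12] A. J. Hoffman, J. Res. Nat. Bur. Standards **49**, 263 (1952).

[13] E. Melan, Ing.-Arch. **9**, 116 (1938).

[14] S. Roux and A. Hansen, J. Phys. II France **2**, 1007 (1992).

[15] I. Gudoshnikov and O. Makarenkov, arXiv:1708.03084; O. Makarenkov and J. Albelo-Cortes, arXiv:2303.07307.

[16] C. B. Picallo, J. M. López, S. Zapperi and M. J. Alava, arXiv:0911.2382.

[17] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[18] W. Senn and R. Urbanczik, SIAM J. Appl. Math. **61**, 1143 (2000).
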